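# Equivalence of commutative grammars: the complexity for every alphabet size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase and Hofman proved that equivalence of regular and of context-free commutative grammars is coNEXP-complete. We determine the complexity of both problems under every reasonable growing bound on the alphabet size; their theorem is the extreme case. Our lower bounds hold already for universality, and in the regular case for deterministic automata. For regular grammars over $k$ letters, the nondeterministic time complexity of inequivalence is $n^{\Theta(k)}$, unconditionally. For fixed $k$, a shortest counterexample has worst-case length $2^{\tilde\Theta(n^{k/2})}$ for regular grammars and $2^{\Theta(n^{k+1})}$ for context-free ones. For exponent-sensitive grammars, one letter suffices for coNEXP-hardness.

## 1. Introduction

For a grammar or automaton $G$ over $k$ letters, let $\Psi(G)\subseteq\mathbb N^k$ be its commutative language, that is, its Parikh image. *Inclusion*, *equivalence* and *universality* ask whether $\Psi(G)\subseteq\Psi(H)$, $\Psi(G)=\Psi(H)$ and $\Psi(G)=\mathbb N^k$, respectively. As in [HH], the size of a grammar is its number of symbols plus the total length of its productions. In particular, $k$ is at most the size.

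### Previous results

* For unrestricted alphabets, Huynh [Hu] placed regular and context-free equivalence in coNEXP. Haase and Hofman [HH] proved coNEXP-hardness, also for regular expressions. Their reduction uses two nontrivial grammars and polynomially many letters.
* For fixed alphabets, inclusion is coNP-complete for regular grammars and $\Pi_2^P$-complete for context-free grammars (Kopczyński and To [KT, Ko]). The normal form behind the regular case takes time $2^{O(k^2\log(kn))}$ to compute [To].
* For exponent-sensitive grammars, Chistikov and Haase [CH] closed the gap left in [HH]: equivalence is coNEXP-complete.
* For one letter, determinisation costs $2^{\Theta(\sqrt{n\log n})}$ states for NFAs (Chrobak [Ch]) and $2^{\Theta(n^2)}$ states for context-free grammars (Pighizzini, Shallit and Wang [PSW]).

To my knowledge, no completeness result was known between constant and polynomial alphabet size. I also know of no earlier coNEXP lower bound for universality, and no earlier determination of the exponents in Theorem 3 for $k\ge2$.

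### New results

Let $\kappa$ be nondecreasing and computable in time polynomial in $n$, with $1\le\kappa(n)\le n$. Define
$$\mathcal N_\kappa=\bigcup_{c\ge1}\mathrm{NTIME}\big(n^{c\,\kappa(n^c)}\big).$$
Define $\mathcal S_\kappa$ in the same way, but give the machines a SAT oracle restricted to queries of polynomial length. Completeness refers to polynomial-time many-one reductions. A regular expression is *simple* if its stars are applied only to single words.

**Theorem 1.** Let $\kappa$ be unbounded. On inputs of size $n$ with at most $\kappa(n)$ letters, universality, equivalence and inclusion are

* (a) $\mathrm{co}\mathcal N_\kappa$-complete for regular grammars, for DFAs and for simple expressions;
* (b) $\mathrm{co}\mathcal S_\kappa$-complete for context-free grammars.

For $\kappa(n)=n$ both classes are coNEXP. This gives the main theorem of [HH], strengthened to universality of a single DFA. For bounded $\kappa$ the classes are coNP and $\Pi_2^P$, in agreement with [KT].

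In between, logarithmically many letters make the regular problems complete for $\mathrm{coNTIME}(n^{O(\log n)})$. If $\kappa(n)=n^{o(1)}$, the regular problems are provably not coNEXP-hard, because $\mathcal N_\kappa$ is closed under reductions and $\mathcal N_\kappa\subseteq \mathrm{NTIME}(2^n)\ne\mathrm{NEXP}$.

**Theorem 2.** Non-inclusion for regular grammars of size $n$ over $k$ letters is decidable in nondeterministic time $n^{O(k)}$. There is $\gamma>0$ such that, for every sufficiently large fixed $k$, non-universality for DFAs over $k$ letters is not in $\mathrm{NTIME}(n^{\gamma k})$.

Write $|x|$ for the $\ell_1$-norm. Let $W_k^{\rm reg}(n)$ be the maximum of $\min\{|x|:x\in\Psi(G)\setminus\Psi(H)\}$ over all regular $G,H$ of size at most $n$ over $k$ letters with $\Psi(G)\not\subseteq\Psi(H)$. Define $W_k^{\rm cf}(n)$ likewise for context-free grammars.

**Theorem 3.** For every fixed $k\ge1$,
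$$\Omega(n^{k/2})\le\log W_k^{\rm reg}(n)\le O\big(n^{k/2}\sqrt{\log n}\big),\qquad \log W_k^{\rm cf}(n)=\Theta(n^{k+1}).$$
The lower bounds hold with $\Psi(G)=\mathbb N^k$.

An *exponent-sensitive* commutative grammar has productions $A^j\to W$, where $A$ is a nonterminal and $j\ge1$.

**Theorem 4.** Universality and equivalence for exponent-sensitive grammars are coNEXP-complete already over one letter and with all exponents $j\le2$.

The upper bounds rest on a packing argument for tuples of cycles (Lemma 7). The lower bounds rest on the fact that an automaton with $O(d)$ letters can choose a $d$-digit modulus one digit at a time, and then divide by it.

## 2. Periodicity of Parikh images

Let $G$ be an NFA with $n\ge2$ states and letter-labelled transitions, or a context-free grammar (CFG) with $n\ge2$ nonterminals and right-hand sides of length at most two. A grammar of size $m$ can be put in the corresponding form with $n=O(m)$. Let $Q$ be the set of states or nonterminals.

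A *run* $\rho$ is an accepting path or a complete derivation tree. It has an image $\Psi(\rho)$ and uses a set $V(\rho)\subseteq Q$. A *pump* is a pair $(p,V)$ of the following kind.

* For an NFA, $p$ and $V$ are the image and the state set of a simple cycle. Thus $|p|=|V|\le C$, where $C:=n$.
* For a CFG, $V=\{A\}$ and $p=\Psi(uv)$ for terminal words $u,v$ with $A\Rightarrow^*uAv$. We require $0<|p|\le C$, where $C:=4^n$.

If $V$ meets $V(\rho)$, the pump can be inserted into $\rho$. This adds $p$ to the image and does not shrink $V(\rho)$.

Put $\Delta=C^k$. A *frame* is a matrix $P\in\mathbb N^{k\times r}$, $0\le r\le k$, with linearly independent columns $p_j$ of norm at most $C$. Let $\delta(P)$ be the absolute value of some fixed nonzero $r\times r$ minor, with $\delta(P)=1$ if $r=0$. Hadamard's inequality and Cramer's rule give
$$\delta(P)\le\prod_j|p_j|\le\Delta,\qquad \delta(P)\,v\in P\mathbb N^r\ \text{ for every }v\in\mathbb Z^k\cap\operatorname{cone}(P).\tag{1}$$
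Cones are always real cones.

The next two lemmas are versions of standard arguments; compare [Hu, Ko, To, CH]. Put $B_0=n(n+1)$ for NFAs and $B_0=2^{n(n+1)}$ for CFGs. Put $B=B_0+(C+1)^k\Delta C$.

**Lemma 5.** Let $x\in\Psi(G)$.

(i) We can write $x=\Psi(\rho_0)+\sum_p\lambda_pp$, where $|\Psi(\rho_0)|\le B_0$, $\lambda_p\in\mathbb N$, and $p$ ranges over the distinct vectors of pumps $(p,V)$ with $V\subseteq V(\rho_0)$. We can further ensure that no nonzero integer vector $z$ satisfies $\sum_p z_pp=0$ and $|z_p|\le\lambda_p$ for all $p$.

(ii) There are a run $\rho$ with $|\Psi(\rho)|\le B$ and pumps $(p_j,V_j)$, $1\le j\le r$, with $V_j\subseteq V(\rho)$, such that $P=(p_1,\dots,p_r)$ is a frame and $x\in\Psi(\rho)+P\mathbb N^r$.

*Proof.* (i) Take a run with image $x$ and mark one occurrence of each state or nonterminal that it uses. Suppose a path in it has more than $n(n+1)$ nodes labelled in $Q$. Then some label occurs $n+2$ times. These occurrences delimit $n+1$ disjoint closed walks, or contexts $A\Rightarrow^*uAv$; the last node, or the hole, is not counted as part of them. One of them has no mark, and we remove it. Repeating this gives $\rho_0$.

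A removed closed walk splits into simple cycles. For a removed context, call the path from the root to the hole, excluding the hole, its spine. If a nonterminal repeats on the spine, or on a downward path off the spine, the context splits into two smaller contexts. Otherwise its yield has length at most $n2^n\le C$. All labels involved lie in $V(\rho_0)$. This gives the representation.

For this $\rho_0$, choose $\lambda$ lexicographically least. If $z$ existed, one of $\lambda\pm z$ would be a smaller choice.

(ii) Linearly dependent pump vectors satisfy a nontrivial integer relation whose coefficients are minors, hence at most $\Delta$ in absolute value. So the vectors with $\lambda_p\ge\Delta$ are independent. Insert all the others into $\rho_0$ with their multiplicities. ∎

A *small cone* is a set $c+\operatorname{cone}(P)$, where $c\in\mathbb N^k$, $|c|\le B$ and $P$ is a frame. Let $b\in\mathbb N^k$ and $R\in\mathbb N^{k\times s}$ with $s\le k$. The pair $(b,R)$ is *uniform* if every small cone either contains $b+\operatorname{cone}(R)$ or is disjoint from it.

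**Lemma 6.** Every $x\in\mathbb N^k$ lies in $b+R\mathbb N^s$ for some uniform pair whose entries are at most $E:=(k+2)\,k!\,\Delta^kB$.

*Proof.* Complete a frame to a basis using unit vectors and take the adjugate matrix. This shows that each small cone is defined by integer inequalities $f\cdot z\ge g$ with $\|f\|_\infty\le\Delta$ and $|g|\le\Delta B$.

For every inequality with these bounds, impose $f\cdot z\ge g$ if $x$ satisfies it, and $f\cdot z\le g-1$ otherwise. Together with $z\ge0$, these constraints define a pointed polyhedron $\Pi$ containing $x$. Every small cone contains $\Pi$ or is disjoint from it.

By Cramer's rule, the vertices of $\Pi$ have entries at most $2k!\Delta^kB$. Its recession cone is generated by nonnegative integer vectors with entries at most $k!\Delta^k$. By Carathéodory's theorem, $x=v+R\alpha$, where $v$ is a convex combination of vertices, $R$ consists of at most $k$ of these generators, and $\alpha\ge0$. Put $b=x-R\lfloor\alpha\rfloor$. Then $b$ is an integer point of $\Pi$ with entries at most $E$, and $b+\operatorname{cone}(R)\subseteq\Pi$. ∎

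Fix a uniform pair $(b,R)$. A tuple of pumps $\tau=((p_1,V_1),\dots,(p_r,V_r))$ is *good* if $P_\tau=(p_1,\dots,p_r)$ is a frame whose cone contains all columns of $R$. Put $\delta(\tau)=\delta(P_\tau)$ and
$$\operatorname{box}(\tau)=V_1\times\dots\times V_r\subseteq Q^r.$$
Let $\mathcal F_G$ be any maximal family of good tuples with pairwise disjoint boxes. Then
$$\sum_{\tau\in\mathcal F_G}|\operatorname{box}(\tau)|\le1+n+\dots+n^k\le2n^k.\tag{2}$$
The next lemma shows that this small family supplies all the moduli that matter.

**Lemma 7 (packing).** Let $\lambda\in\mathbb N^s$. Then $b+R\lambda\in\Psi(G)$ if and only if there are $\tau\in\mathcal F_G$ and $\mu\in\{0,\dots,\Delta^2-1\}^s$ such that

* $\mu\le\lambda$ and $\mu\equiv\lambda\pmod{\delta(\tau)}$, and
* some run with image $b+R\mu$ meets every set $V_j$ of $\tau$.

*Proof.* Suppose $\tau$ and $\mu$ exist. By (1), $R(\lambda-\mu)$ is a nonnegative integer combination of the columns of $P_\tau$. Insert the corresponding pumps into the run.

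Conversely, apply Lemma 5(ii) to $b+R\lambda$. We obtain a run $\rho$ and a tuple $\sigma$ of $r$ pumps. By uniformity,
$$b+\operatorname{cone}(R)\subseteq\Psi(\rho)+\operatorname{cone}(P_\sigma).$$
Hence $\sigma$ is good. By maximality, its box meets the box of some $\tau\in\mathcal F_G$. All sets of $\sigma$ are contained in $V(\rho)$, so $\rho$ meets every set of $\tau$.

Let $\mu$ be $\lambda$ reduced coordinatewise modulo $\delta(\sigma)\delta(\tau)$. The vector $b+R\mu-\Psi(\rho)$ lies in $\operatorname{cone}(P_\sigma)$. It also lies in $P_\sigma\mathbb Z^r$, because both $b+R\lambda-\Psi(\rho)$ and, by (1), $R(\lambda-\mu)$ do. By linear independence it lies in $P_\sigma\mathbb N^r$. Inserting pumps of $\sigma$ into $\rho$ gives the required run. ∎

**Upper bounds in Theorem 3.** Let $x\in\Psi(G)\setminus\Psi(H)$, where $G,H$ are of the same kind and, after padding, have the same $n$. Write $x=b+R\lambda$ by Lemma 6. Put
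$$\Lambda=\operatorname{lcm}\{\delta(\tau):\tau\in\mathcal F_G\cup\mathcal F_H\}.$$
The condition in Lemma 7 depends on $\lambda_i$ only through $\min(\lambda_i,\Delta^2)$ and $\lambda_i\bmod\Lambda$. So there is a counterexample $b+R\lambda$ with every $\lambda_i<\Delta^2+\Lambda$.

For NFAs, (1) gives $\delta(\tau)\le|\operatorname{box}(\tau)|$. By (2), $\Lambda$ is the lcm of positive integers with sum at most $4n^k$. Landau's theorem says that positive integers with sum at most $m$ have lcm $2^{O(\sqrt{m\log m})}$. Therefore $\log\Lambda=O(\sqrt{kn^k\log n})$. Also $\log E=O(k^2\log(kn))$.

For CFGs there are at most $4n^k$ moduli, each at most $4^{nk}$. Therefore $\log\Lambda=O(kn^{k+1})$. Also $\log E=O(n^2+k^2n)$.

This proves both bounds. It also shows, uniformly in $k$, that $b$ and $R$ need only $\operatorname{poly}(n,k)$ bits and $\lambda$ only $(kn)^{O(k)}$ bits. ∎

## 3. Algorithms

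The next lemma improves the exponent $O(k^2)$ in the membership algorithm of [To]. The counting argument extends that of Eisenbrand and Shmonin [ES]. The final halving step is in the spirit of Jansen and Rohwedder [JR].

**Lemma 8.** For an NFA $G$ and a vector $x$ in binary, $x\in\Psi(G)$ is decidable in deterministic time $(kn)^{O(k)}\operatorname{poly}(\log(2+|x|))$.

*Proof.* Take the representation in Lemma 5(i). Suppose $u$ of its vectors have $\lambda_p\ge m$. Their combinations with coefficients in $\{0,\dots,m\}$ are then distinct, so
$$(m+1)^u\le(umn+1)^k.$$
Taking $m=1$ shows that $O(k\log(kn))$ coefficients are nonzero. For $m=2kn$ and $u=2k$ the inequality is false, so fewer than $2k$ coefficients are at least $2kn$. Insert all other pumps into $\rho_0$. The resulting run has length at most some $L=O(k^2n^2\log(kn))$.

For $\bar q\in Q^{2k}$, let $Z(\bar q)$ be the set of sums $z_1+\dots+z_{2k}$, where $z_j$ is the image of a possibly empty closed walk at $q_j$ of length at most $n$. Expand the remaining coefficients in binary. It follows that, for some $\bar q$ and some run $\rho$ of length at most $L$ through all the $q_j$,
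$$y:=x-\Psi(\rho)\quad\text{has the form}\quad\sum_i2^iz^{(i)}\quad\text{with }z^{(i)}\in Z(\bar q).$$
Conversely, this condition implies $x\in\Psi(G)$.

Enumerate all $\bar q$. Compute all possible $\Psi(\rho)$ by dynamic programming over the current state, the current image and the set of $q_j$ visited. There are at most $n(L+1)^k4^k$ table entries. Compute $Z(\bar q)\subseteq[0,2kn]^k$ similarly.

For each resulting $y\ge0$, put $Y_0=\{y\}$ and
$$Y_{i+1}=\mathbb N^k\cap\{(y'-z)/2:y'\in Y_i,\ z\in Z(\bar q)\}.$$
We have $Y_i\subseteq 2^{-i}y-[0,2kn]^k$, so $|Y_i|\le(2kn+1)^k$. The vector $y$ has the required form exactly when $0\in Y_i$ for the least $i$ with $2^i>|y|$. ∎

**Upper bounds in Theorems 1(a) and 2.** Guess a counterexample with $(kn)^{O(k)}$ bits and check it using Lemma 8. Equivalence is two inclusions, and universality is a special case of inclusion. ∎

**Upper bound in Theorem 1(b).** We use two known facts. An existential Presburger formula for the Parikh image of a CFG is computable in polynomial time ([VSS], corrected in [HL]). Satisfiability of such formulas is in NP.

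Consequently, it is in NP whether $(p,\{A\})$ is a pump: start at $A$, and add a production from $A$ to a fresh letter that must occur exactly once. It is also in NP whether some run with a given image uses given nonterminals: make each nonterminal emit its own marker letter.

To verify non-inclusion, guess $b,R,\lambda$ with the bit lengths obtained in Section 2, and proceed as follows.

1. Check that $(b,R)$ is uniform, using one oracle query. Non-uniformity is in NP: guess a small cone, then test intersection and containment by linear programming.
2. Compute $\mathcal F_G$ and $\mathcal F_H$. Boxes are singletons here. So it suffices to find, for each of the at most $2n^k$ tuples of nonterminals, one good tuple with that box if there is one. This is an NP search problem of polynomial size.
3. Test $b+R\lambda\in\Psi(G)\setminus\Psi(H)$ by Lemma 7, with one query for each $\tau$. In place of $\lambda$, the query contains only the numbers $\min(\lambda_i,\Delta^2)$ and $\lambda_i\bmod\delta(\tau)$.

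The running time is $(kn)^{O(k)}$, and all queries have polynomial length. ∎

## 4. Long counterexamples

Let $\mathbf 1$ be the all-ones vector, and call its multiples *diagonal*. For letters $\sigma_i$ indexed modulo $k\ge2$, the image of
$$\bigcup_i\ \sigma_i\,(\sigma_{i+1}\sigma_i)^*\prod_{l\ne i+1}\sigma_l^*\tag{3}$$
consists of the vectors with $x_i>x_{i+1}$ for some $i$. These are exactly the non-diagonal vectors. The language (3) has a DFA with $O(k^2)$ states. For $k=1$ there are no non-diagonal vectors.

**Lower bounds in Theorem 3.** Fix $k$, and let $h\ge2$ and $Y_0,\dots,Y_{k-1}\ge h$. Number the coordinates $0,\dots,k-1$. Let $f_j$ be the $j$-th unit vector for $1\le j<k$, and put $f_0=f_k=0$.

The grammar works in stages $j=0,\dots,k-1$. In stage $j$ it chooses
$$a_j\in Y_j+\{1,\dots,h\},\quad s_j\in\{0,\dots,a_j\},\quad c_j\in\{0,\dots,h-1\},\quad\lambda_j\in\mathbb N,$$
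except that $c_0$ has only the value $0$. It outputs the nonnegative vector
$$\lambda_j\,(a_j\mathbf 1+hf_{j+1}-f_j)+s_j\mathbf 1+c_jf_j.$$
Using two control bits, it excludes two cases: that all $s_j,c_j$ are minimal, and that all are maximal.

The total output is
$$t\mathbf 1+\sum_{j=1}^{k-1}(h\lambda_{j-1}+c_j-\lambda_j)f_j,\qquad t=\sum_j(a_j\lambda_j+s_j).$$
It is diagonal exactly when $\lambda_j=h\lambda_{j-1}+c_j$ for all $j\ge1$. Let $g<h^{k-1}$ be the number with base-$h$ digits $c_1\cdots c_{k-1}$, most significant first. In the diagonal case,
$$t=m\lambda_0+\varphi(g)+\sum_js_j,\qquad m=\sum_ja_jh^j,\qquad\varphi(g)=\sum_ja_j\lfloor g/h^{k-1-j}\rfloor.$$

As $g$ increases, $\varphi$ increases strictly from $0$ to $m-\sum_j a_j$, in steps of at most $\sum_j a_j$. The sum $\sum_j s_j$ takes every value from $0$ to $\sum_j a_j$. So $\varphi(g)+\sum_j s_j$ takes exactly the values $0,\dots,m$, and the values $0$ and $m$ correspond precisely to the two excluded cases. Thus, for given $a_j$, the vector $t\mathbf 1$ is generated if and only if $m\nmid t$.

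The number $m$ ranges over an interval $y+1,\dots,y+u$ with $u=h^k$ and $y\ge\max(u,Y_0)$. Add the zero vector and all non-diagonal vectors to the language. The least missing vector is now $\Lambda\mathbf 1$, where $\Lambda=\operatorname{lcm}(y+1,\dots,y+u)$. Multiplying the partial fraction identity
$$\frac{(u-1)!}{(y+1)\cdots(y+u)}=\sum_{i=0}^{u-1}\binom{u-1}{i}\frac{(-1)^i}{y+1+i}$$
by $\Lambda$ gives a positive integer. Hence $\Lambda\ge\binom{y+u}{u}\ge(1+y/u)^u$.

*Regular grammars.* Take all $Y_j=h$. For each $j$, each $a_j$ and each value of the control bits, use one cycle for $\lambda_j$ and two paths with exits for $s_j$ and $c_j$. Each has length $O(h)$. The total size is $O(h^2)$, and $\log_2\Lambda\ge h^k$.

*Context-free grammars.* Take $Y_0=2^h+1$ and $Y_j=h$ for $j\ge1$. The set
$$I=\{0,\dots,2h\}\cup\{1,2,4,\dots,2^h\}\cup\{2^h,\dots,2^h+h+1\}$$
has $O(h)$ elements, and each element above $1$ is a sum of two smaller ones. So with total size $O(h)$ we obtain, for every $a\in I$, a nonterminal $U_a$ generating only $a\mathbf 1$ and a nonterminal $Z_a$ generating $\{0,\dots,a\}\mathbf 1$.

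One loop iteration in stage $j$ uses $U_{a_j-1}$ and a shared nonterminal for $\mathbf 1+hf_{j+1}-f_j$. The minimal, intermediate and maximal choices of $s_j$ are generated by $\varepsilon$, $U_1Z_{a_j-2}$ and $U_{a_j}$. The path for $c_j$ is shared among all $a_j$. The total size is $O(h)$, and $\log_2\Lambda\ge h^k(h-k\log_2h)=\Omega(h^{k+1})$. ∎

## 5. From equations to automata

Fix $h\ge2$. A *digit system* has an input $t\in\mathbb N$, *unknowns* ranging over $\mathbb N$, and *digits*, each ranging over $\{0,\dots,h-1\}$ or over $\{0,1\}$. Each equation sets to zero an integer linear combination of terms $1$, $t$, $y$, $a$ and $ay$, where $y$ is an unknown and $a$ is a digit. Throughout the system, each unknown may be multiplied by at most one digit. We say that $t$ *satisfies* the system if the equations have a solution.

The next lemma uses one letter per equation, however many unknowns, digits and systems there are. As in [HH], integers are represented by differences of letter counts.

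**Lemma 9.** Consider a list of digit systems, each with $e\ge1$ equations and with coefficients of absolute value at most $\Gamma$, where $\Gamma\ge h$. Let $D\ge1$. Suppose that whenever $t\ge1$ satisfies one of the systems, it does so with all unknowns at most $\Gamma h^Dt$. Let $\nu$ bound $h$, $e$, $D$ and the total number of systems, variables and terms.

Then there is a language over $e+D+2$ letters whose Parikh image is universal if and only if every $t\ge1$ satisfies some system of the list. A DFA and a simple expression for it are computable in time $\operatorname{poly}(\nu,\Gamma)$. A CFG for it is computable in time $\operatorname{poly}(\nu,\log\Gamma)$.

*Proof.* **Rescaling.** Add the system $t=0$ to the list, padded with equations $0=0$. In every system, turn $t$ into an unknown $t_0$. Add equations $t_{j+1}=ht_j+b_j$ for $0\le j<D$, with fresh base-$h$ digits $b_j$, and take $u=t_D$ as the new input. These equations say that $t_0=\lfloor u/h^D\rfloor$.

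Thus every $u\ge0$ satisfies some new system if and only if every $t\ge1$ satisfies some original system. Moreover, if $u$ satisfies a new system, then it satisfies one with all unknowns at most $\Gamma u$. Each new system has $m=e+D$ equations.

**Encoding a system.** Use the letters $z,x_0,\dots,x_m$. The *value* of a word $w$ is the vector $(|w|_{x_i}-|w|_{x_0})_{1\le i\le m}$. For $v\in\mathbb Z^m$, the word
$$\langle v\rangle=x_0^{\|v\|_\infty}\prod_{i=1}^m x_i^{\|v\|_\infty+v_i}$$
has value $v$. The words $o=x_0x_1x_2\cdots x_m$ and $o'=x_1x_0x_2\cdots x_m$ have value zero.

Partition the unknowns of a system into sets $U_a$, one for each digit $a$, so that no unknown in $U_a$ is multiplied by another digit. The system then reads
$$v+uv'+\sum_a\Big(a\,v_a+\sum_{y\in U_a}y\,v_y(a)\Big)=0$$
for suitable vectors in $\mathbb Z^m$. Associate with it the expression
$$\langle v\rangle\,\big(\langle v'\rangle z^K\big)^*\ \prod_a\ \bigcup_{\alpha\in\operatorname{range}(a)}\Big(\langle\alpha v_a\rangle\prod_{y\in U_a}\langle v_y(\alpha)\rangle^*\Big),$$
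where $K$ is chosen below. The numbers of star iterations give $u$ and the unknowns, and the unions give the digits. The generated word has value zero exactly when these choices solve the system.

Take the union over all systems and write all unions as binary unions. Replace every $F\cup F'$ by $oF\cup o'F'$, and every $w^*$ by $(ow)^*o'$. Call the result $F_0$. Values are unchanged, and every choice is now determined by the next letter.

A solution with unknowns at most $\Gamma u$ gives a word of $F_0$ with at most $K_1(u+1)$ occurrences of $x_0$. Here $K_1=\operatorname{poly}(\nu,\Gamma)$ is independent of $K$. Let $K$ be the least power of two with $K\ge2K_1$, and put
$$F_1=F_0\,z^K\Big(\prod_{0\le i<\log_2K}\big(o\cup o'z^{2^i}\big)\Big)\,o^*.$$

**Diagonal vectors.** Let $c\ge K$ and $u=\lfloor c/K\rfloor-1$. We claim that $c\mathbf 1\in\Psi(F_1)$ if and only if $u$ satisfies some system.

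In a word with image $c\mathbf 1$, the number of letters $z$ forces the input to be $u$. The word has value zero, so it gives a solution.

Conversely, take a solution with unknowns at most $\Gamma u$. Choose the final unions so that $z$ occurs exactly $c$ times. Before the final star, all $x_i$ have the same count, and this count is at most
$$K_1(u+1)+\log_2K\le K(u+1)\le c.$$
The final star raises it to $c$. This proves the claim.

The required language is the union of $F_1$, the expression (3), and $\prod_{0\le i<\log_2K}(\varepsilon\cup(zo)^{2^i})$. The last part supplies $c\mathbf 1$ for $c<K$. Each of the three parts has a simple expression and a DFA of size $\operatorname{poly}(\nu,\Gamma)$. So does their union, using the product construction for the DFA. For a CFG, generate powers of words by repeated doubling. ∎

## 6. Hardness

A *query machine* is a one-tape nondeterministic Turing machine with a special state $q_?$. Whenever it is in $q_?$, the $N$ cells starting at the head contain a bit string, which it is said to *display*. The number $N$ depends only on the input length. The machine *accepts* if it has an accepting computation in which no displayed string belongs to SAT. An ordinary machine never enters $q_?$, and for it we put $N=0$.

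A SAT-oracle machine with polynomial-length queries becomes a query machine with polynomial overhead in time and with polynomial $N$. It guesses each answer. It verifies a positive answer by guessing a satisfying assignment. For a negative answer, it pads the query to length $N$ and displays it.

We use the textbook Cook–Levin tableau. Each row is a configuration between end markers, with the state written before the scanned cell. Halting configurations repeat. Let $\Theta=\{1,\dots,|\Theta|\}$ be the tableau alphabet. A table whose first row is the initial configuration describes a computation if and only if all its $2\times3$ windows belong to a fixed set of legal windows.

**Proposition 10.** There is an absolute constant $c_0$ with the following property. Fix a query machine. Suppose we are given an input $w$, the corresponding $N$, and integers $h\ge2$, $d\ge1$ and $k\ge c_0d$ such that
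$$S:=h^d\ge|\Theta|+|w|+T+3,$$
where $T$ bounds the length of all computations on $w$. Then in time $O((|w|+N+h+k)^{c_0})$ one can construct a CFG over $k$ letters that is non-universal if and only if the machine accepts $w$. For an ordinary machine, one can construct a DFA or a simple expression instead.

Storing a certificate in the residues of one integer goes back to Stockmeyer and Meyer [SM]; see [Ha, GLRSS] for exponential-scale versions. Here the moduli are consecutive integers, and the certificate is a linked list.

*Proof.* **Records.** Put $X=S^3$ and $Y=2^NS^{18}$. An *address* is an integer $0\le p<X$. Given $t\in\mathbb N$ and an address $p$, the following conditions uniquely determine the other natural numbers occurring in them:
$$\begin{aligned}
t&=s+Xt', && s<X,\\
t'&=(Y+p)q+r, && r<Y+p,\\
r&=r_0+S^{12}\big(\theta+Si+S^2j+S^3p^++S^6y\big), && r_0<S^{12},\quad \theta,i,j<S,\quad p^+<X.
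\end{aligned}\tag{4}$$
We call $s$ the *start address*. The *record* at $p$ consists of the symbol $\theta$, the position $(i,j)$ (column, row), the pointer $p^+$ and the string field $y$. The address is *active* if $\theta\in\Theta$ and $y<2^N$. Let $\beta(\theta)=1$ if $\theta$ is the tape symbol for the bit 1, and $\beta(\theta)=0$ otherwise.

Call $t$ *valid* if all of the following hold.

1. The start address is active and has position $(0,0)$.
2. Every active address with position other than $(S-1,S-1)$ points to an active address with the next position in row-major order.
3. Every active address with $j=0$ carries symbol $i$ of the initial row. No active address carries the rejecting state.
4. Any six active addresses whose positions form a window carry a legal window.
5. If active addresses $p,p'$ have positions $(i,j)$ and $(i+1,j)$, then $\beta(\theta(p'))+2y(p')-y(p)\in\{0,2^N\}$.
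6. If an active address carries $q_?$, then its field $y$, read as $N$ bits starting with the least significant, is not in SAT.

For ordinary machines omit conditions 5 and 6. Note that $t=0$ is invalid.

**A valid $t$ implies acceptance.** Follow the pointers from the start address. By conditions 1 and 2, we obtain one record for every position. By conditions 3 and 4, their symbols form an accepting computation. By condition 5 and induction on $l\le N$, the $l$-th bit of the field at $(i,j)$ is $\beta$ of the symbol at $(i+l,j)$ whenever $i+l<S$. Condition 6 therefore says that no displayed string is in SAT.

**Acceptance implies a valid $t$.** Let $\Lambda_p$ be the lcm of all $Y+p'$ for addresses $p'\ne p$. Put $g_p=\gcd(Y+p,\Lambda_p)$.

A prime power $m$ dividing $g_p$ divides two different moduli, so $m<X$. It divides at most $\lceil X/m\rceil\le2\lfloor X/m\rfloor$ of the moduli. Legendre's formula now gives
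$$\prod_pg_p\le(X!)^2\le X^{2X}.$$
So at least $X/2\ge S^2$ addresses satisfy $g_p\le X^4=S^{12}$.

Assign distinct such addresses to the positions of a tableau witnessing acceptance. For each position, form a record with its symbol, its position and the address of the next position (zero for the last). Its string field consists of the values of $\beta$ on the next $N$ cells of its row, with zeros beyond the row's end.

The values of $r$ encoding this record in (4) form an interval of $S^{12}$ integers inside $[0,Y)$. This interval contains a multiple of $g_p$. Hence some nonnegative multiple $t_p$ of $\Lambda_p$ has its residue modulo $Y+p$ in the interval.

Let $t'$ be the sum of these $t_p$, and let $s$ be the address of $(0,0)$. Every assigned address has its intended record. Every other address has residue zero and is inactive. Thus $t=s+Xt'$ is valid.

**Expressing invalidity by digit systems.** An inequality costs one equation and one slack unknown. Multiplication by $S^l$ for $l\le18$ costs $O(d)$ equations of the form $v_{i+1}=hv_i$. Starting with $v_0=1$ produces the constant $S^l$.

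The only other product in (4) is $pq$. Introduce $3d$ fresh base-$h$ digits $a_l$ and fresh unknowns satisfying
$$u_0=1,\quad u_{l+1}=hu_l,\qquad q_0=q,\quad q_{l+1}=hq_l,\qquad p=\sum_{l<3d}a_lu_l.$$
These equations enforce $p<X$, allow every such $p$, and give $pq=\sum_{l<3d}a_lq_l$. Each unknown is multiplied by at most one digit. So $O(d)$ equations select an arbitrary address and read its record.

A violation of one of conditions 1–5 concerns at most six records. Split into cases according to the symbols involved, the relevant part of the initial row, and the direction of each failed equality. This gives $O(|w|+1)$ cases, with a constant depending on the machine. Each case consists of an absolutely bounded number of linear constraints on the addresses, the record fields, $s$ and $S$. Each case is therefore a digit system with $O(d)$ equations, with an absolute constant.

For condition 6, the Cook–Levin reduction to 0–1 integer programming gives, in time $\operatorname{poly}(N)$, integer affine equations $L_l=0$ in binary variables $b_1,\dots,b_N$ and auxiliary binary variables. They are solvable in the auxiliary variables exactly when $b_1\cdots b_N\in\mathrm{SAT}$. Choose an integer $W$ larger than every possible $|L_l|$. The equations are then equivalent to the single equation $\sum_lW^lL_l=0$. Treat all these binary variables as digits and add $y=\sum_l2^{l-1}b_l$. A violation of condition 6 thus also needs only $O(d)$ equations.

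All coefficients have polynomial bit length. For ordinary machines they have polynomial magnitude.

Finally, let $t\ge1$. Every quantity determined by (4) is at most $t$, and $p<X$. Every unknown in a multiplication chain is at most $S^{18}t$. Every slack is at most a constant times the largest coefficient times $S^{18}t$. So Lemma 9 applies with $D=18d$ and with $\Gamma$ a constant multiple of the largest coefficient. Pad with equations $0=0$ to obtain exactly $k$ letters. The resulting language is universal exactly when no $t$ is valid. ∎

**Lower bounds in Theorem 1.** Let $L$ belong to $\mathcal N_\kappa$ or to $\mathcal S_\kappa$. Take an ordinary machine or a query machine for $L$, respectively. For some integer $c$, it runs in time $T=\ell^{c\kappa(\ell^c)}$ on all inputs of large length $\ell$. Put
$$d=\lfloor\kappa(\ell^c)/c_0\rfloor,\qquad k=c_0d,\qquad h=\ell^{2cc_0+1}.$$
As $\kappa$ is unbounded, for large $\ell$ we have $d\ge1$ and $2c_0d\ge\kappa(\ell^c)$. Hence $h^d\ge\ell T$, and Proposition 10 is a polynomial-time reduction from $L$ to non-universality. The finitely many short inputs are handled by a table.

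Pad the output to size $n\ge\ell^c$, so that $k\le\kappa(n)$. Equivalence and inclusion are hard as well, by comparison with a grammar for $\mathbb N^k$. ∎

**Lower bound in Theorem 2.** Put $d=\lfloor k/c_0\rfloor$. By the nondeterministic time hierarchy theorem, there is a language
$$L\in\mathrm{NTIME}(\ell^d)\setminus\mathrm{NTIME}(\ell^{d-1}).$$
It has a one-tape machine running in time $O(\ell^{2d})$. With $h=\ell^3$, Proposition 10 reduces $L$ to DFA non-universality over $k$ letters in time $O(\ell^{3c_0})$.

Let $\gamma=1/(6c_0^2)$. For large $k$, an $\mathrm{NTIME}(n^{\gamma k})$ algorithm would put $L$ in $\mathrm{NTIME}(\ell^{k/(2c_0)})\subseteq\mathrm{NTIME}(\ell^{d-1})$, a contradiction. ∎

## 7. Exponent-sensitive grammars

**Proof of Theorem 4.** Membership in coNEXP is due to [CH]. For hardness, take $L\in\mathrm{NEXP}$ and an input $w$. Use the notion of validity from Section 6 with $h=2$, $N=0$ and polynomial $d$. Then $w\notin L$ exactly when every $t$ is invalid.

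A nondeterministic machine with polynomially many tape cells can output exactly the words $a^t$ with $t$ invalid. It guesses $s<X$ and six addresses, and outputs $a^s$. It then repeatedly outputs $a^X$, maintaining the number $t'$ of repetitions modulo $Y+p$ for each guessed address $p$. It stops nondeterministically and accepts if the records exhibit a violation.

Represent a configuration by one nonterminal for the state and head position, and one nonterminal for each cell together with its content. Each possible step $\tau$ consumes a control nonterminal $A_\tau$ and a cell nonterminal $A'_\tau$. It produces a word $W_\tau$ consisting of their replacements and possibly the letter $a$. After acceptance, further steps of this form delete the cells in order, and the last one also deletes the control nonterminal.

Let the axiom produce the initial configuration. For each of the polynomially many steps $\tau$, introduce a fresh nonterminal $J_\tau$ and the productions
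$$A_\tau\to J_\tau,\qquad A'_\tau\to J_\tau,\qquad J_\tau^2\to W_\tau.$$
Committing tokens to a transition in advance is a device from free-choice Petri nets; see [CEP].

Every computation can be simulated by these productions. Conversely, regard each occurrence of $J_\tau$ as standing for the nonterminal from which it arose. We claim that every sentential form after the axiom then represents a reachable configuration together with its output so far. A configuration contains each nonterminal at most once. So two occurrences of $J_\tau$ must stand for $A_\tau$ and $A'_\tau$, and rewriting them performs a legal step. The claim follows by induction.

All nonterminals disappear only after acceptance. The grammar therefore generates $\{a^t:t\text{ invalid}\}$, which is universal exactly when $w\notin L$. ∎

Two quantitative gaps remain: the factor $\sqrt{\log n}$ in Theorem 3 for $k\ge2$, and the constant in the exponent $\Theta(k)$ in Theorem 2.
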